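\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{A sharp universal bound on the mesoscopic statistics of light}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quasi-1D intensity distribution, whose only parameter is the statistical conductance $g'$, has been proposed as a universal law above one dimension. We test this proposal in the diffusive limit for lossless samples of any shape, dimension and anisotropy, with arbitrary profiles of illumination and detection. The intensity remains a mixture of Rayleigh and mesoscopic distributions, but the quasi-1D form of the latter is extremal rather than universal. We prove that the third cumulant is at least $12/5$ times the square of the variance. Equality holds only when the open surface is divided between a uniform source and a uniform detector. We also express $g'$ in any geometry as the inverse dissipation of a classical current.
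\end{abstract}

\maketitle

Interference in a random medium suppresses average transport and enhances fluctuations as Anderson localization is approached \cite{anderson,scaling}. For classical waves, absorption can imitate the first effect, and so the second is often used to judge how close a sample is to localization \cite{chabanov}. To apply such a test to a slab, one must know which features of the statistics are independent of geometry.

In a quasi-1D sample, the normalized intensity $s_{ab}$ is the product of a Rayleigh variable and the normalized total transmission $s$. For diffusive waves \cite{nvr,kk},
\begin{subequations}\label{law}
\begin{align}
P(s_{ab})&=\int_0^\infty \frac{ds}{s}\,e^{-s_{ab}/s}P(s),\label{mix}\\
\langle e^{-qs}\rangle&=\exp\!\left[-g'\,{\rm arcsinh}^2\sqrt{q/g'}\right].\label{q1d}
\end{align}
\end{subequations}
The second and third cumulants of $s$ are $\kappa_2=2/(3g')$ and $\kappa_3=\frac{12}{5}\kappa_2^2$. With $g'$ taken from the measured variance, Eq.~\eqref{law} fits data for microwaves in tubes \cite{stoytchev} and for ultrasound in slabs \cite{hu}. Park, Zhang and Genack found that it also fits light transmitted through stacks of glass slides \cite{park}. They proposed that it applies to all disorder above one dimension, and left the general meaning of $g'$ open.

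Existing theory supports this proposal only in part. Nazarov showed that the transmission eigenvalues underlying Eq.~\eqref{q1d} do not depend on the shape of a two-terminal conductor \cite{nazarov}. Corrections near localization are known for waveguides without time-reversal symmetry \cite{langen}. A beam much wider than the thickness of a slab sees independent waveguides in parallel, which gives $\kappa_3=\frac{16}{5}\kappa_2^2$ for a Gaussian profile \cite{nvr,rossum}. Narrower Gaussian beams were treated numerically \cite{rossum}. More recently, transmission eigenvalues under partial illumination have been obtained from filtered random matrices \cite{frm} and from a field theory of radiative transport \cite{gaspard}. These works evaluate particular arrangements. The only constraint on $\kappa_3$ that we know to hold for all of them is $\kappa_3\ge2\kappa_2^2$, which follows from the positivity of the eigenvalues.

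In this Letter, we prove that $\kappa_3\ge\frac{12}{5}\kappa_2^2$ in every lossless diffusive sample, and we determine all samples for which Eq.~\eqref{law} holds. We work to leading order in $1/g'$ and in the ratio of the mean free path $\ell$ to the macroscopic lengths. This is the limit in which Eq.~\eqref{law} is derived, and a universal law must be valid there. Apart from the standard description of this limit, recalled below, the argument involves no approximation.

The sample is a bounded connected region of any dimension, with a smooth, symmetric, positive conductivity tensor $\sigma({\bf r})$. We normalize $\sigma$ so that a uniform waveguide of area $A$ and length $L$ has dimensionless conductance $\sigma A/L$. The surface is smooth and consists of an open part $\Gamma$ and, possibly, separate reflecting walls. Laterally periodic slabs are included. The incident beam and the detected mode have smooth intensity profiles $f\ge0$ and $h\ge0$ on $\Gamma$. Their supports, called the source and the detector, are nonempty and disjoint. The tensor is absorbed in the notation: ${\bf a}\cdot{\bf b}$ means ${\bf a}^T\sigma{\bf b}$, ${\rm div}\,{\bf a}$ means $\sum_{ij}\partial_i(\sigma_{ij}a_j)$, and $\partial_n$ is the inward normal component of $\sigma\nabla$. A bare $\int$ is a volume integral. All fields have zero normal derivative on the walls.

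The signal is $|b^\dagger ta|^2$, where $t$ is the transmission matrix and $a$ and $b$ are the incident and detected fields. Following Ref.~\cite{kk}, we take the ensemble to be invariant under unitary mixing of the channels, here within each small patch of the surface. For many channels, $a$ and $b$ can then be replaced by independent circular Gaussian vectors with diagonal covariances $f$ and $h$. At fixed $t$ and $a$, the signal is exponentially distributed with mean $T=a^\dagger t^\dagger hta$. Thus Eq.~\eqref{mix} holds with $s=T/\langle T\rangle$. Averaging $e^{-qT}$ over $a$ gives $1/\det(1+qft^\dagger ht)$, and the logarithm of this determinant is self-averaging at leading order. Therefore
\begin{equation}
-\ln\langle e^{-qT}\rangle=\Phi(q)\equiv\langle\ln\det(1+qft^\dagger ht)\rangle=a_1q-a_2q^2+a_3q^3-\cdots,
\end{equation}
and $\kappa_n=n!\,a_n/a_1^n$.

The determinant is the generating function for counting fermions that enter with occupation $\nu=qf$ and are recorded with a counting field $\chi=\ln(1+h)$ \cite{levitov}. We use the established result \cite{action} that, for a diffusive conductor, its mean logarithm is the stationary value of $\int[\nu(1-\nu)(\nabla\chi)^2-\nabla\nu\cdot\nabla\chi]$, with $\nu$ and $\chi$ fixed at these values on $\Gamma$. In the variables $\rho=\nu e^{-\chi}$ and $p=e^\chi-1$, this reads
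\begin{equation}\label{act}
\Phi=-\int\left[\nabla\rho\cdot\nabla p+\rho^2(\nabla p)^2\right],\qquad \rho|_\Gamma=qf,\quad p|_\Gamma=h,
\end{equation}
at the stationary point that is analytic at $q=0$.

Equation \eqref{act} has a simple equivalent form, which replaces Eq.~\eqref{q1d} in a general geometry. The fields $n=1-2\rho p$, $n_+=2\rho$ and $n_-=2p(1-\rho p)$ satisfy $n^2+n_+n_-=1$, and $\Phi=-\frac14\int[(\nabla n)^2+\nabla n_+\cdot\nabla n_-]$. At the stationary point all three obey one equation ${\rm div}\nabla\psi=\lambda({\bf r})\psi$, so that ${\rm div}[n^2\nabla(n_\pm/n)]=0$. With $qI_q=n_+/2n$ and $O_q=n_-/2n$, we obtain
\begin{equation}\label{sc}
{\rm div}\frac{\nabla I_q}{1+4qI_qO_q}={\rm div}\frac{\nabla O_q}{1+4qI_qO_q}=0,\qquad
\frac{d\Phi}{dq}=\int_\Gamma f\,\partial_nO_q\,dS,
\end{equation}
where $I_q=f$ and $O_q=h$ on $\Gamma$. The last relation follows by varying the boundary value of $\rho$.

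The functions $I=I_0$ and $O=O_0$ solve the ordinary diffusion equation and are positive inside the sample. They are the diffuse intensity and the probability of detection. Let $w_1$ and $w_2$ vanish on $\Gamma$ and satisfy
\begin{equation}
-{\rm div}\nabla w_1=I(\nabla O)^2,\qquad -{\rm div}\nabla w_2=O(\nabla I)^2 .
\end{equation}
Both are nonnegative by the maximum principle. Varying $\rho$ in Eq.~\eqref{act} gives ${\rm div}\nabla p=2\rho(\nabla p)^2$, so $\rho=qI+\cdots$ and $p=O-2qw_1+\cdots$. In $\Phi$, the $q^2$ term of $p$ drops out through third order because $I$ is harmonic. The $q^2$ term of $\rho$ drops out by the equations for $O$ and $w_1$. This leaves
\begin{equation}\label{an}
a_1=\int_\Gamma f\,\partial_nO\,dS,\qquad a_2=\int I^2(\nabla O)^2,\qquad a_3=4\int I^2\,\nabla O\cdot\nabla w_1 .
\end{equation}
The expression for $a_2$ is the familiar long-range correlation \cite{pnini}. We also introduce
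\begin{equation}
W=IO,\qquad {\bf V}=\nabla W,\qquad {\bf J}=I\nabla O-O\nabla I .
\end{equation}
Here $W$ and ${\bf J}$ are the density and current of those diffusive paths that join the source to the detector, as in transition path theory \cite{tpt}. The current is conserved and crosses the surface only at the source and detector. The flux $d\mu$ through either one has total weight $a_1$.

Our results are the following.

(i) The statistical conductance is given by
\begin{equation}\label{joule}
1/g'=a_1^{-2}\int J^2 .
\end{equation}
Hence $g'\le g_0$, where $g_0$ is the classical conductance between source and detector when the rest of the surface is insulated.

(ii) In every sample,
\begin{equation}\label{main}
\kappa_3\ge\tfrac{12}{5}\kappa_2^2 .
\end{equation}

(iii) Equality in \eqref{main} holds if and only if there are constants $f_0$ and $h_0$ such that $(f,h)$ is either $(f_0,0)$ or $(0,h_0)$ at every point of $\Gamma$. This is also the necessary and sufficient condition for Eq.~\eqref{law}.

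To prove these statements, we define
\begin{equation}
\alpha=\frac{3w_1}{O}+\frac W2,\qquad \beta=\frac{3w_2}{I}+\frac W2,\qquad
{\bf R}_1=\nabla\alpha+{\bf J},\qquad {\bf R}_2=\nabla\beta-{\bf J}.
\end{equation}
Then $\alpha,\beta\ge W/2$. Moreover, $\alpha=0$ where $h>0$ and $\beta=0$ where $f>0$. Direct differentiation gives ${\rm div}(O^2{\bf R}_1)={\rm div}(I^2{\bf R}_2)=0$. Since $\nabla(I/O)=-{\bf J}/O^2$ and $\nabla(O/I)={\bf J}/I^2$, we have
\[
{\rm div}\,{\bf J}=0,\quad 2W{\rm div}\,{\bf V}=V^2-J^2,\quad {\rm div}(W{\bf R}_1)=-{\bf J}\cdot{\bf R}_1,\quad {\rm div}(W{\bf R}_2)={\bf J}\cdot{\bf R}_2 .
\]
For a function $\gamma$ of $W$, $\alpha$ and $\beta$, the divergence theorem therefore gives
\begin{subequations}
\begin{align}
\int{\bf J}\cdot\nabla\gamma&=\int_{\rm det}\gamma\,d\mu-\int_{\rm src}\gamma\,d\mu,\label{ia}\\
\int\gamma\,(3V^2-J^2)&=-2\int W{\bf V}\cdot\nabla\gamma,\label{ib}\\
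\int\gamma\,{\bf J}\cdot{\bf R}_1&=\int W{\bf R}_1\cdot\nabla\gamma,\label{ic}\\
\int\gamma\,{\bf J}\cdot{\bf R}_2&=-\int W{\bf R}_2\cdot\nabla\gamma.\label{id}
\end{align}
\end{subequations}
Exchanging source and detector swaps $\alpha$ with $\beta$ and ${\bf R}_1$ with ${\bf R}_2$, and reverses ${\bf J}$. We call the resulting expression the mirror image.

No other surface terms arise. By Hopf's lemma, $O$ is at least a constant times the distance to $\Gamma$, so $\alpha$ is bounded and $|\nabla\alpha|\le{\rm const}/O$. Near the source $\alpha$ is smooth up to $\Gamma$, because $w_1$ and $O$ both vanish there and $\partial_nO>0$. Elsewhere $I\le{\rm const}\times O$, and $I$ vanishes on $\Gamma$. Thus $W{\bf R}_1\to0$ on $\Gamma$, while $WR_1^2$ and ${\bf J}\cdot{\bf R}_1$ are bounded. The same is true of their mirror images. Every $\gamma$ used below is bounded and has bounded first derivatives with respect to $W$, $\alpha$ and $\beta$.

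We first evaluate the variance. Equation \eqref{ia} with $\gamma=W$ and $W^2$ gives $\int{\bf J}\cdot{\bf V}=\int W{\bf J}\cdot{\bf V}=0$. Equation \eqref{ib} with $\gamma=1$ and $W$ gives
\begin{equation}
\int J^2=3\int V^2,\qquad M\equiv\int WJ^2=5\int WV^2 .
\end{equation}
Since $I\nabla O=({\bf V}+{\bf J})/2$, we find $3a_2=\int J^2$, which is Eq.~\eqref{joule}. The field ${\bf J}/a_1$ carries unit current from source to detector. By Thomson's principle \cite{doyle}, its dissipation is at least $1/g_0$. This proves (i).

We next rewrite the third cumulant in terms of
\[
X_1=\int(\alpha J^2+W{\bf J}\cdot{\bf R}_1),\qquad X_2=\int(\beta J^2-W{\bf J}\cdot{\bf R}_2).
\]
Take $\gamma=\alpha\beta$ in Eq.~\eqref{ia}, and substitute Eq.~\eqref{ic} with $\gamma=\beta$ and Eq.~\eqref{id} with $\gamma=\alpha$. The terms in ${\bf R}_1\cdot{\bf R}_2$ cancel, leaving $X_1=X_2\equiv X/2$. Equation \eqref{ic} with $\gamma=W$ gives $\int W{\bf V}\cdot{\bf R}_1=\int W{\bf J}\cdot{\bf R}_1$. Using this in Eq.~\eqref{ib} with $\gamma=\alpha$, and taking the mirror image, we obtain
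\begin{equation}\label{aV}
\int\alpha(J^2-V^2)=\int\beta(J^2-V^2)=X/3 .
\end{equation}
Substituting $3w_1=O(\alpha-W/2)$ in Eq.~\eqref{an} gives
\begin{align}
3a_3&=\int\left[(\alpha-\tfrac12W)({\bf V}+{\bf J})^2+W({\bf V}+{\bf J})\cdot(2\nabla\alpha-{\bf V})\right]\nonumber\\
&=2\int\alpha(J^2-V^2)-\tfrac45M=\tfrac23X-\tfrac45M .\label{a3}
\end{align}
In the second line we used Eq.~\eqref{ia} with $\gamma=W\alpha$ and Eq.~\eqref{ib} with $\gamma=\alpha$.

Let $c=3a_2/a_1$. Equation \eqref{ia} with $\gamma=\alpha$ and $\alpha^2$, combined with Eq.~\eqref{ic} with $\gamma=1$ and $\alpha$, gives $\int_{\rm src}\alpha\,d\mu=ca_1$ and $\int_{\rm src}\alpha^2d\mu=X-2\int WR_1^2$. Consequently
\begin{equation}\label{var}
{\cal V}\equiv X-c^2a_1=\int_{\rm src}(\alpha-c)^2d\mu+2\int WR_1^2 .
\end{equation}
Averaging this with its mirror image shows that
\begin{equation}\label{VS}
{\cal V}\ge S\equiv\int W(R_1^2+R_2^2).
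\end{equation}
Equation \eqref{a3} now becomes
\begin{equation}\label{excess}
\tfrac{45}{8}a_3-c^2a_1={\cal V}+\tfrac14(X-6M).
\end{equation}
Inequality \eqref{main} states that the left side is nonnegative. It remains to bound $X-6M$ from below.

For this purpose we set $\Lambda=\alpha+\beta$ and
\begin{gather*}
y=\alpha/\Lambda,\quad z=\beta/\Lambda,\quad \zeta=z-y,\quad m=yz,\quad \omega=W/\Lambda,\quad u=\omega-m,\\
D=\Lambda u,\qquad {\bf Y}={\bf V}+\zeta{\bf J},\qquad {\bf K}=u{\bf J}.
\end{gather*}
In a uniformly illuminated waveguide, $z$ is the fractional depth and ${\bf Y}$, ${\bf K}$, ${\bf R}_1$ and ${\bf R}_2$ all vanish. In general,
\begin{equation}\label{grad}
\nabla D={\bf Y}-z^2{\bf R}_1-y^2{\bf R}_2,\qquad \Lambda\nabla z={\bf J}+y{\bf R}_2-z{\bf R}_1 .
\end{equation}
The bounds $\alpha,\beta\ge W/2$ give
\begin{equation}\label{range}
0<\omega\le2\min(y,z)=1-|\zeta|\le1-\zeta^2=4m .
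\end{equation}
Under the mirror operation $y$ and $z$ are exchanged, ${\bf K}$ and $\zeta$ change sign, and ${\bf Y}$ is unchanged.

Equation \eqref{ia} with $\gamma=W(\beta-\alpha)$ gives $\int\Lambda\zeta\,{\bf J}\cdot{\bf V}=\int W{\bf J}\cdot({\bf R}_1-{\bf R}_2)-2M$. Together with Eq.~\eqref{aV}, this yields
\begin{equation}\label{Sig}
\Sigma\equiv\int\Lambda Y^2=\tfrac43X-4M-4\int\Lambda mJ^2 .
\end{equation}
To evaluate the last integral, consider $F=\alpha\beta(\beta-\alpha)/6\Lambda$, which vanishes on the source and detector. Its partial derivatives satisfy
\begin{gather*}
F_\beta-F_\alpha=\Lambda(m-\tfrac16),\qquad F_{\alpha\alpha}=-\tfrac23z^3,\qquad F_{\beta\beta}=\tfrac23y^3,\\
F_{\alpha\beta}-F_{\alpha\alpha}=z^2-\tfrac16,\qquad F_{\beta\beta}-F_{\alpha\beta}=y^2-\tfrac16 .
\end{gather*}
Equation \eqref{ia} gives $\int[\Lambda(m-\frac16)J^2+F_\alpha{\bf J}\cdot{\bf R}_1+F_\beta{\bf J}\cdot{\bf R}_2]=0$. Applying Eqs.~\eqref{ic} and \eqref{id} to the last two terms, we find $\int\Lambda mJ^2=X/6+{\cal L}$, where
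\begin{equation}\label{L}
{\cal L}=\int W\left[\tfrac23(z^3R_1^2+y^3R_2^2)-z^2{\bf J}\cdot{\bf R}_1+y^2{\bf J}\cdot{\bf R}_2\right].
\end{equation}
Equation \eqref{Sig} is therefore equivalent to
\begin{equation}\label{XM}
X-6M=6\left(\tfrac14\Sigma+{\cal L}\right).
\end{equation}

Two further identities turn the right side into a quadratic form in ${\bf Y}$, ${\bf K}$, ${\bf R}_1$ and ${\bf R}_2$. The first is Eq.~\eqref{ic} with $\gamma=W(1+2z)$. Using Eq.~\eqref{grad}, ${\bf V}={\bf Y}-\zeta{\bf J}$ and $2z(1+2z)-2\omega=6z^2-2u$, it reads
\begin{equation}\label{lin}
\int Wz^2{\bf J}\cdot{\bf R}_1=\int W{\bf R}_1\cdot\left[\tfrac13{\bf K}+\tfrac16(1+2z){\bf Y}+\tfrac13\omega(y{\bf R}_2-z{\bf R}_1)\right].
\end{equation}
The second supplies a positive term in $K^2$. Since $D$ vanishes on the source and detector, Eq.~\eqref{ia} with $\gamma=D^2\zeta$ gives
\[
\int\Lambda(K^2+\zeta{\bf K}\cdot{\bf Y})=\int D(\zeta z^2+uz)\,{\bf J}\cdot{\bf R}_1+{\rm mirror}.
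\]
We write $D(\zeta z^2+uz)=Wuz+Dz^2(3z-2)$ and apply Eq.~\eqref{ic} to the second part only. The coefficient of $W{\bf R}_1\cdot{\bf R}_2$ is then $um(9z-4)-m^2(3z-2)$, which adds to its mirror image to give $m\omega$. Hence
\begin{align}
\int\Lambda(K^2+\zeta{\bf K}\cdot{\bf Y})=\int W\Big\{&z^2(3z-2){\bf Y}\cdot{\bf R}_1+(9z^2-3z){\bf K}\cdot{\bf R}_1+\tfrac12m\omega\,{\bf R}_1\cdot{\bf R}_2\nonumber\\
&-\left[z^4(3z-2)+uz^2(9z-4)\right]R_1^2\Big\}+{\rm mirror}.\label{hardy}
\end{align}

We insert Eq.~\eqref{lin} and its mirror image in Eq.~\eqref{L}, and add one quarter of the difference between the left and right sides of Eq.~\eqref{hardy}. This gives $\frac14\Sigma+{\cal L}=\int Q$, with
\begin{align}
Q={}&\tfrac14\Lambda(Y^2+K^2+\zeta{\bf K}\cdot{\bf Y})-W({\bf Y}\cdot{\bf A}+{\bf K}\cdot{\bf B})\nonumber\\
&+W\left[C(z)R_1^2+C(y)R_2^2-\omega\left(\tfrac13+\tfrac14m\right){\bf R}_1\cdot{\bf R}_2\right].
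\end{align}
Here ${\bf A}=A(z){\bf R}_1+A(y){\bf R}_2$ and ${\bf B}=B(z){\bf R}_1-B(y){\bf R}_2$, where
\begin{gather*}
12A(t)=2+4t-6t^2+9t^3,\qquad 12B(t)=4-9t+27t^2,\\
12C(t)=t^3(20-45t+36t^2)+\omega t(4-12t+27t^2).
\end{gather*}
Completing the squares in ${\bf K}+\frac12\zeta{\bf Y}$ and ${\bf Y}$ shows that the first line of $Q$ is at least $-W\omega[{\bf B}^2+{\bf E}^2/(1-\zeta^2/4)]$, where
\[
{\bf E}={\bf A}-\tfrac12\zeta{\bf B}=E(z){\bf R}_1+E(y){\bf R}_2,\qquad 24E(t)=8-9t+33t^2-36t^3 .
\]
By \eqref{range}, $\omega\le1-\zeta^2/4$. Also, $144B(z)B(y)=88-378m+729m^2$. Therefore
\begin{equation}\label{Qb}
\frac QW\ge-{\bf E}^2+\omega H\,{\bf R}_1\cdot{\bf R}_2+[C(z)-\omega B(z)^2]R_1^2+[C(y)-\omega B(y)^2]R_2^2,
\end{equation}
with $72H=(8-27m)^2+36m$.

Three elementary estimates bound the terms of \eqref{Qb}. First, $|E(t)|\le\frac13$ for $0\le t\le1$. The upper bound holds because $9-33t+36t^2>0$, and the lower bound because $33t^2-36t^3\ge-3$. Thus ${\bf E}^2\le\frac29(R_1^2+R_2^2)$.

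Second, for $0\le m\le\frac14$ we have $m(8-27m)^2\le2048/729<3$ and $36m^2\le\frac94$. Hence $0\le\omega H\le4mH<\frac13$, and the cross term is at least $-\frac16(R_1^2+R_2^2)$.

Third, $C(t)-\omega B(t)^2\ge-\frac29$ for $t=y$ and $t=z$. This expression is linear in $\omega$, and $0\le\omega\le2(1-t)$, so it suffices to check the two ends. At $\omega=0$ it is nonnegative, since $45^2<4\cdot20\cdot36$. At $\omega=2(1-t)$,
\begin{align*}
144\,[C-\omega B^2]+32&=t\,(272-1122t+2742t^2-3618t^3+1890t^4)\\
&=t\left[(43t^2-42t+8)^2+41t^4+6(1-t^3)+(290t^2-450t+202)\right].
\end{align*}
This is nonnegative because $450^2<4\cdot290\cdot202$.

The three constants add to $\frac29+\frac16+\frac29=\frac{11}{18}$. Equation \eqref{XM} then gives $X-6M\ge-\frac{11}{3}S$. By Eqs.~\eqref{VS} and \eqref{excess}, $\frac{45}{8}a_3-c^2a_1\ge{\cal V}/12$, or
\begin{equation}\label{quant}
\kappa_3\ge\frac{12}{5}\kappa_2^2\left(1+\frac{\cal V}{12c^2a_1}\right).
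\end{equation}
Since ${\cal V}\ge0$, this proves (ii).

Suppose now that equality holds in \eqref{main}. Then ${\cal V}=0$ by \eqref{quant}, so ${\bf R}_1={\bf R}_2=0$ and $\alpha=c$ on the source. It follows that $\Lambda=c$ everywhere and ${\cal L}=0$. Equations \eqref{excess} and \eqref{XM} then force ${\bf Y}=0$. By Eq.~\eqref{grad}, $D$ is constant, and so equals its value $0$ on the source. Thus $W=\alpha\beta/c$ and ${\bf J}=\nabla\beta$, which gives $\nabla\ln(O/I)={\bf J}/W=\nabla\ln(\beta/\alpha)$. The product and the ratio of $I$ and $O$ are now both known, and we find $I=f_0y$ and $O=h_0z$ for constants $f_0$ and $h_0$. Since $y+z=1$, and $IO=0$ on $\Gamma$, the condition in (iii) follows.

Conversely, under that condition Eq.~\eqref{sc} is solved by $I_q=f_0(1-\phi)$ and $O_q=h_0\phi$, where $\int_0^\phi dt/[1+4qf_0h_0t(1-t)]$ is harmonic. This gives
\[
\frac{d\Phi}{dq}=g_0f_0h_0\int_0^1\frac{dt}{1+4qf_0h_0t(1-t)},\qquad \Phi=g_0\,{\rm arcsinh}^2\sqrt{qf_0h_0}.
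\]
We recover Nazarov's result \cite{nazarov}, which is Eq.~\eqref{q1d} with $g'=g_0$. Since Eq.~\eqref{law} in turn implies equality in \eqref{main}, the proof of (iii) is complete.

Any nonuniformity of either profile, or any open surface that is neither lit nor observed, therefore raises $\kappa_3$ strictly above its quasi-1D value. The moments $\langle s_{ab}^n\rangle=n!\langle s^n\rangle$ allow a test that involves no area of integration. With $g'$ obtained from $\langle s_{ab}^2\rangle=2+4/(3g')$, inequality \eqref{main} reads
\begin{equation}
\langle s_{ab}^3\rangle\ge6+\frac{12}{g'}+\frac{32}{5g'^2},
\end{equation}
to leading order in the last term. The bound also passes to any limit in which the $a_n$ converge, such as a slab of infinite width.

The excess over Eq.~\eqref{law} can be large. Consider a plane wave on a uniform three-dimensional slab, detected in a mode with profile $(1+r^2/r_0^2)^{-3/2}$, where $\ell\ll r_0\ll L$. Since $\Phi$ is symmetric in $f$ and $h$, we may treat the narrow mode as the source. Set $r_0=\sigma=1$, let $x$ be the depth, and let $d^2=r^2+(1+x)^2$. As $L\to\infty$, with $O$ normalized to unit slope,
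\[
O=x,\qquad I=\frac{1+x}{d^3},\qquad w_1=\frac{x}{2d}.
\]
Equation \eqref{an} gives $a_1=2\pi$, $a_2=\pi/2$ and $a_3=2\int I^2(1/d-xI)=2(\pi/5-\pi/21)=32\pi/105$. Restoring units,
\begin{equation}
g'=\frac{8\pi}{3}\sigma r_0,\qquad \kappa_3=\frac{128}{35}\kappa_2^2 .
\end{equation}
The third cumulant exceeds the prediction of Eq.~\eqref{law} by a factor of $32/21$, and $g'$ is set by the detector rather than by the thickness. For a layered medium with conductivities $\sigma_\parallel$ and $\sigma_\perp$ along and across the layers, rescaling $x$ replaces $\sigma$ by $\sqrt{\sigma_\parallel\sigma_\perp}$ and leaves the ratio unchanged.

The restriction to lossless media cannot be dropped. Absorption with length $L_a$ adds $-\int\sigma\rho p/L_a^2$ to Eq.~\eqref{act}. In a uniform waveguide with $f_0=h_0=1$ and $q=\sinh^2\theta$, the lossless solution has $n=\cosh[\theta(1-2x/L)]/\cosh\theta$. The first-order change in $\Phi$ is therefore
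\[
-\frac{g_0L^2}{2L_a^2}\left(1-\frac{\tanh\theta}{\theta}\right)=-\frac{g_0L^2}{L_a^2}\left(\frac q6-\frac{11q^2}{90}+\frac{191q^3}{1890}-\cdots\right).
\]
This gives $\kappa_3/\kappa_2^2=\frac{12}{5}[1-L^2/(560L_a^2)+\cdots]$. Weak absorption thus lowers the ratio slightly below the bound, although strong absorption is known to raise it to 3 \cite{brouwer}.

In conclusion, the Rayleigh mixture describes diffusive waves in any geometry, but the one-parameter mesoscopic distribution holds only for uniformly illuminated and uniformly detected two-terminal samples. In its place, all lossless diffusive samples obey the sharp inequality \eqref{main}, and their statistical conductance is given by Eq.~\eqref{joule}. These results rule out Eq.~\eqref{law} as a universal law above one dimension. They do not address its accuracy as a fit for $g'\lesssim1$, the regime of Refs.~\cite{hu,park}. Whether Eq.~\eqref{q1d} also bounds the higher cumulants remains open.

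\end{document}
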